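\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\La}{\Lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hn}[1]{\|#1\|_{\dot H^\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[Energy-critical fractional Schr\"odinger equation]{A direct proof of scattering for the radial energy-critical fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Sire, Wang and Zhao: radial solutions of the energy-critical fractional Schr\"odinger equation are global and scatter, in the defocusing case and below the ground state in the focusing case. The proof uses no concentration compactness, no stability theory and no commutator estimates. The localized virial is replaced by a finite sum of dilations.
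\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of
\begin{equation}\label{eq:fNLS}
\begin{cases}
i\partial_tu+D^{2\al}u+\mu|u|^{p}u=0, &(x,t)\in\R^N\times\R,\\
u|_{t=0}=u_0\in\dot H^\al(\R^N),
\end{cases}
\end{equation}
where $D=\sqrt{-\Delta}$ and $p=\frac{4\al}{N-2\al}$. The equation is defocusing if $\mu=1$ and focusing if $\mu=-1$. For $\al=1$, scattering of large radial data is due to Bourgain \cite{B} and Tao \cite{T2} in the defocusing case, and to Kenig and Merle \cite{KM} below the ground state in the focusing case.

Put $\sigma=\frac{N-2\al}{2}$ and $2^*=p+2=\frac{2N}{N-2\al}$. The flow conserves the energy
\[
E(u)=\int_{\R^N}\frac12|D^\al u|^2+\frac{\mu}{2^*}|u|^{2^*}\,dx .
\]
Both terms of $E$ are invariant under the dilations
\[
\La_\theta g(x)=e^{\sigma\theta}g(e^\theta x),\qquad \theta\in\R .
\]
In the focusing case the threshold for scattering is set by the ground state $W(x)=C_1(1+C_2|x|^2)^{-\sigma}$, which solves $D^{2\al}W=W^{p+1}$. We give a new proof of the following result of Guo, Sire, Wang and Zhao \cite{GSWZ}.

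\begin{thm}\label{thm}
Let $N\ge2$, $\frac{N}{2N-1}<\al<1$ and $2\al<N<6\al$, and let $u_0\in\dot H^\al$ be radial. Suppose that either
\begin{enumerate}
\item $\mu=1$, or
\item $\mu=-1$, $E(u_0)<E(W)$ and $\norm{D^\al u_0}_2<\norm{D^\al W}_2$.
\end{enumerate}
Then \eqref{eq:fNLS} is globally well-posed. The solution lies in $L^{\frac{2(N+2\al)}{N-2\al}}(\R^N\times\R)$, and there are $u_\pm\in\dot H^\al$ such that
\[
\lim_{t\to\pm\infty}\hn{u(t)-e^{itD^{2\al}}u_\pm}=0 .
\]
\end{thm}

The only earlier proof we know is that of \cite{GSWZ}, which uses the method of \cite{KM}. A profile decomposition and a stability theorem produce a minimal non-scattering solution, compact up to scaling. This solution is then excluded by a virial identity with a spatial cutoff, and the cutoff requires commutator estimates for $D^\al$. We need none of these steps. We work with the given solution, and the proof has three ingredients.

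\begin{enumerate}
\item \emph{A criterion for continuation and scattering.} For radial $u$ one has $|u|^p\les|x|^{-2\al}$, which is a short-range potential since $2\al>1$. By Cook's method, it then suffices to prove that $u(t_n)$ converges in $L^{2^*}$ along one sequence tending to the end $T_+$ of the lifespan, with limit $0$ if $T_+=\infty$.

\item \emph{A virial functional bounded by the mass.} We replace $x\cdot\nabla+\frac N2$ by an average of finitely many difference quotients of the dilation group. This operator is bounded on $L^2$, and its interaction with $D^{2\al}$ is given exactly by scaling. So nonlocality causes no difficulty, and all scales are treated at once.

\item \emph{A mass estimate.} The solution need not lie in $L^2$. But after we subtract a suitable fixed function, its mass is small compared with the length of the time interval. This makes the boundary terms in the virial identity negligible.
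\end{enumerate}

Several of the ideas come from earlier work. Dodson and Murphy \cite{DM} combined a virial estimate with a scattering criterion of Tao \cite{T1} for an energy-subcritical equation. Sun, Wang, Yao and Zheng \cite{SWYZ} extended this to energy-subcritical fractional equations, using the localized virial identity of \cite{BHL}. At the critical exponent, Tao \cite{T2} avoided induction on energy for $\al=\mu=1$ by applying Duhamel's formula from the distant past, as we do in (1). Bounded functions of the dilation generator were used as monotone quantities by Soffer \cite{S} for linear equations, and by Liu and Soffer \cite{LS} for nonlinear ones. Our operator in (2) is a discrete relative of theirs, and the averaging is van der Corput's trick. Ingredient (3) plays the part of local mass conservation in \cite{B,T2,KM}. Subtracting the weak limit at the blow-up time is familiar from the critical wave equation \cite{DKM}.

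\section{Local theory and variational estimates}

We write $F(z)=|z|^pz$, $U(t)=e^{itD^{2\al}}$ and $\hn g=\norm{D^\al g}_2$. The symbol $\ip fg=\re\int f\bar g\,dx$ also denotes the duality between $\dot H^{-\al}$ and $\dot H^\al$. The space $\cS_0$ of functions $\phi$ with $\hat\phi\in C_0^\infty(\R^N\setminus\{0\})$ is dense in $\dot H^{\pm\al}$. Note that $\frac12<\al<\frac N2$, $p>1$ and $\sigma p=2\al$.

We use the Sobolev and Hardy inequalities and the difference formula for the $\dot H^\al$ norm (see \cite{BCD}), and the radial Sobolev inequality \cite{CO}:
\begin{gather}
\norm g_{2^*}+\norm{|x|^{-\al}g}_2\les\hn g,\label{hardy}\\
\hn g^2=c_{N,\al}\iint\frac{|g(x)-g(y)|^2}{|x-y|^{N+2\al}}\,dx\,dy\qquad(g\in L^{2^*}),\label{diff}\\
|g(x)|\les|x|^{-\sigma}\hn g\qquad(g\text{ radial}).\label{radial}
\end{gather}
By \eqref{hardy}, $E$ is $C^1$ on $\dot H^\al$, with derivative
\[
E'(g)=D^{2\al}g+\mu F(g)\in\dot H^{-\al}.
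\]

\subsection{The Cauchy problem}
The material here is standard, and we include proofs for completeness. It rests on the radial Strichartz estimates of Guo and Wang, of which we need the following case.

\begin{lem}[{\cite[Proposition 3.9]{GW}}]\label{lem:str}
Let $N\ge2$, $\frac N{2N-1}<\al<1$, $2<q\le\infty$ and $\frac{2\al}q+\frac Nr=\frac N2$. For radial $v_0$ and $G$, the function $v(t)=U(t)v_0+\int_0^tU(t-s)G(s)\,ds$ satisfies
\[
\norm v_{C_tL^2_x}+\norm v_{L^q_tL^r_x}\les\norm{v_0}_2+\norm G_{L^2_tL_x^{2N/(N+2\al)}} .
\]
\end{lem}

We also recall the fractional product and chain rules \cite{CW}. Let all exponents lie in $(1,\infty)$, with $\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$, and let $G\in C^1(\R^2;\mathbb C)$ be homogeneous of degree $k>1$. Then
\begin{align*}
\norm{D^\al(fg)}_r&\les\norm f_{r_1}\norm{D^\al g}_{r_2}+\norm{D^\al f}_{r_3}\norm g_{r_4},\\
\norm{D^\al G(g)}_r&\les\norm{|g|^{k-1}}_{r_1}\norm{D^\al g}_{r_2}.
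\end{align*}

Let $m=2p+2=\frac{2(N+2\al)}{N-2\al}$. For a time interval $I$ set
\[
\norm u_{S(I)}=\norm u_{L^m_IL^m_x},\qquad
\norm u_{Z(I)}=\norm{D^\al u}_{L^m_IL_x^{\frac{2N(N+2\al)}{N^2+4\al^2}}}.
\]
Lemma \ref{lem:str} applies to the exponents in $Z$, and $\norm u_S\les\norm u_Z$ by Sobolev embedding.

\begin{defn}
A solution on $I$ is a radial function $u\in C(I;\dot H^\al)$ such that $\norm u_{Z(J)}<\infty$ for every compact interval $J\subset I$, and
\begin{equation}\label{duhamel}
u(t)=U(t-t_0)u(t_0)+i\mu\int_{t_0}^tU(t-s)F(u(s))\,ds,\qquad t_0,t\in I .
\end{equation}
\end{defn}

Since $E'(u)\in C(I;\dot H^{-\al})$, a solution also satisfies
\begin{equation}\label{ham}
u(t)-u(s)=i\int_s^tE'(u(\tau))\,d\tau\quad\text{in }\dot H^{-\al}.
\end{equation}

\begin{thm}\label{thm:local}
(1) For each $A>0$ there is $\delta(A)>0$ with the following property. If $u_0$ is radial, $\hn{u_0}\le A$, $0\in I$ and $\norm{U(t)u_0}_{S(I)}\le\delta(A)$, then \eqref{eq:fNLS} has a solution on $I$ with $\norm u_{S(I)}\le2\delta(A)$. If $I=[0,\infty)$, then $U(-t)u(t)$ converges in $\dot H^\al$ as $t\to\infty$.

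(2) Every radial $u_0\in\dot H^\al$ has a unique maximal solution, defined on an open interval $(-T_-,T_+)$. On compact subintervals it depends continuously on $u_0$, and $E(u(t))=E(u_0)$.
\end{thm}

\begin{proof}
Write $F(u)-F(v)$ as the integral of the derivative of $F$ along the segment from $v$ to $u$. The functions $F_z$, $F_{\bar z}$ are $C^1$ and homogeneous of degree $p>1$. So the product and chain rules give
\begin{align*}
\norm{D^\al F(u)}_{L^2_tL_x^{\frac{2N}{N+2\al}}}&\les\norm u_S^p\norm u_Z,\\
\norm{D^\al(F(u)-F(v))}_{L^2_tL_x^{\frac{2N}{N+2\al}}}&\les(\norm u_S+\norm v_S)^{p-1}(\norm u_Z+\norm v_Z)\norm{u-v}_Z .
\end{align*}
By Lemma \ref{lem:str}, for small $\delta=\delta(A)$ the right side of \eqref{duhamel} is a contraction in the $Z$ norm on the set of radial $u$ with $\norm u_S\le2\delta$ and $\norm u_Z\le CA$. The same estimates show that the fixed point is a Lipschitz function of $u_0$ with values in $C(I;\dot H^\al)\cap Z(I)$, and that
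\[
\hn{U(-t)u(t)-U(-s)u(s)}\les A\norm u_{S([s,t])}^p .
\]
This proves (1). The $S$ and $Z$ norms are small on short intervals. Hence existence, uniqueness and continuous dependence in (2) follow by subdividing time.

For the energy we argue in the spirit of \cite{O}. Fix a compact interval $J=[t_1,t_2]$ in the lifespan. Let $P_k$ be a smooth cutoff to frequencies $|\xi|\les k$, and put $u_k=P_ku$ and $G_k=F(u_k)-P_kF(u)$. By \eqref{ham}, $u_k\in C^1(J;\dot H^\al)$ and $\partial_tu_k=iP_kE'(u)$. Since $E'(u_k)=P_kE'(u)+\mu G_k$,
\[
E(u_k(t_2))-E(u_k(t_1))=\int_J\mu\ip{D^\al G_k}{iD^\al u_k}+\ip{G_k}{iP_kF(u)}\,dt .
\]
As $u_k\to u$ in $S(J)$ and $m=2(p+1)$, we have $F(u)\in L^2_{t,x}$ and $G_k\to0$ in $L^2_{t,x}$. Let $q=\frac{2(N+2\al)}N$. Lemma \ref{lem:str} gives $D^\al u\in L^q_{t,x}$, so $D^\al u_k\to D^\al u$ in $L^q_{t,x}$. Since $\frac1{q'}=\frac pm+\frac1q$, the chain rule shows that $D^\al G_k$ is bounded in $L^{q'}_{t,x}$, and hence it tends weakly to $0$ there. Thus the integral tends to $0$, and $E(u(t_2))=E(u(t_1))$.
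\end{proof}

\subsection{Variational estimates}
By Lieb's theorem \cite{L}, $W$ is an extremizer of the Sobolev inequality. Its equation gives $\hn W^2=\norm W_{2^*}^{2^*}$. Thus, for $g\in\dot H^\al$,
\begin{equation}\label{sharp}
\frac{\norm g_{2^*}}{\norm W_{2^*}}\le\frac{\hn g}{\hn W},\qquad\text{that is,}\qquad \hn g^2\ge\norm W_{2^*}^p\norm g_{2^*}^2 .
\end{equation}
Set $A_\mu=\infty$ if $\mu=1$, and $A_\mu=\hn W$ if $\mu=-1$. The next lemma is the energy trapping argument of \cite{KM}.

\begin{lem}\label{lem:trap}
Under the hypotheses of Theorem \ref{thm}, the maximal solution satisfies $\sup_t\hn{u(t)}<A_\mu$.
\end{lem}

\begin{proof}
If $\mu=1$, then $\hn{u(t)}^2\le2E(u_0)$. If $\mu=-1$, let $y(t)=\hn{u(t)}/\hn W$. By \eqref{sharp},
\[
\hn W^2\Big(\frac{y^2}2-\frac{y^{2^*}}{2^*}\Big)\le E(u_0)<E(W).
\]
The left side equals $E(W)$ at $y=1$, so $y(t)$ avoids a fixed neighborhood of $1$. Since $y$ is continuous and $y(0)<1$, we get $\sup y<1$.
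\end{proof}

\section{Proof of Theorem \ref{thm}}

In this section $u$ is a maximal solution, and $A$ is a number such that
\begin{equation}\label{bound}
\sup_{0\le t<T_+}\hn{u(t)}<A<A_\mu .
\end{equation}
Implicit constants may depend on $N$, $\al$ and $A$.

\subsection{A criterion for continuation and scattering}
We begin with the short-range property of the nonlinearity.

\begin{lem}\label{lem:cook}
Let $\phi\in\cS_0$. For all radial $g$ with $\hn g\le A$ and all $\tau\ge1$,
\[
|\ip{U(\tau)F(g)}{\phi}|\le C_\phi\,\tau^{-2\al}.
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $\phi$. There is $\kappa>0$ such that $|\nabla_\xi(x\cdot\xi-\tau|\xi|^{2\al})|\gtrsim\tau$ for $|x|\le\kappa\tau$ and $\xi$ in the support of $\hat\phi$. Repeated integration by parts in $\xi$ gives
\[
\norm{U(-\tau)\phi}_{L^{2^*}(|x|\le\kappa\tau)}\les\tau^{-2}.
\]
By \eqref{radial}, $|g(x)|\le h:=C\tau^{-\sigma}$ for $|x|\ge\kappa\tau$. The function $F_h(z)=\min(|z|,h)^pz$ has Lipschitz constant $O(h^p)=O(\tau^{-2\al})$, so $\hn{F_h(g)}\les\tau^{-2\al}$ by \eqref{diff}. The difference $F(g)-F_h(g)$ vanishes for $|x|\ge\kappa\tau$, and its modulus is at most $|g|^{p+1}$. Therefore
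\begin{align*}
|\ip{F(g)}{U(-\tau)\phi}|&\le\hn{F_h(g)}\norm\phi_{\dot H^{-\al}}+\norm g_{2^*}^{p+1}\norm{U(-\tau)\phi}_{L^{2^*}(|x|\le\kappa\tau)}\\
&\les\tau^{-2\al}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:crit}
Assume \eqref{bound}. Suppose that there is a radial $u^*\in\dot H^\al$, with $u^*=0$ if $T_+=\infty$, such that
\begin{equation}\label{evac}
\liminf_{t\to T_+}\norm{u(t)-u^*}_{2^*}=0 .
\end{equation}
Then $T_+=\infty$, $\norm u_{S([0,\infty))}<\infty$, and $u$ scatters as $t\to+\infty$.
\end{thm}

\begin{proof}
Choose $t_n\uparrow T_+$, $t_n\ge0$, such that $w_n=u(t_n)-u^*\to0$ in $L^{2^*}$.

{\bf Step 1.} We claim that for every $\phi\in\cS_0$,
\begin{equation}\label{weak}
\sup_{\tau\ge0,\ \theta\in\R}|\ip{U(\tau)\La_\theta w_n}\phi|\to0\quad\text{as }n\to\infty.
\end{equation}
First, for any fixed $g\in\dot H^\al$,
\[
\omega_g(K):=\sup_{\tau\ge K,\ \theta\in\R}|\ip{U(\tau)\La_\theta g}\phi|\to0\quad\text{as }K\to\infty .
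\]
Indeed, by density we may take $g\in\cS_0$. The Fourier supports are then disjoint unless $\theta$ lies in a compact interval. For such $\theta$ the functions $\La_\theta g$ form a compact subset of $L^2$, while $U(-\tau)\phi\rightharpoonup0$ in $L^2$ by the Riemann--Lebesgue lemma.

Now fix $K\ge1$. For $0\le\tau\le K$ the functions $U(-\tau)\phi$ are bounded in $L^{(2^*)'}$, so the pairing in \eqref{weak} is at most $C_{K,\phi}\norm{w_n}_{2^*}\to0$. For $\tau\ge K$, put $\lambda=e^{-2\al\theta}$. Scaling gives $\La_\theta U(t)=U(\lambda t)\La_\theta$ and $\La_\theta F(g)=\lambda F(\La_\theta g)$. So by \eqref{duhamel},
\begin{align*}
U(\tau)\La_\theta w_n={}&U(\tau+\lambda t_n)\La_\theta u_0-U(\tau)\La_\theta u^*\\
&+i\mu\int_0^{t_n}U\big(\tau+\lambda(t_n-s)\big)F(\La_\theta u(s))\,\lambda\,ds .
\end{align*}
Lemma \ref{lem:cook} now gives, uniformly in $n$, $\theta$ and $\tau\ge K$,
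\[
|\ip{U(\tau)\La_\theta w_n}\phi|\le\omega_{u_0}(K)+\omega_{u^*}(K)+C_\phi\int_K^\infty s^{-2\al}\,ds .
\]
Since $2\al>1$, the right side tends to $0$ as $K\to\infty$. This proves \eqref{weak}.

{\bf Step 2.} Let $v_n(t)=U(t)w_n$ for $t\ge0$. We show that
\begin{equation}\label{small}
\norm{v_n}_{S([0,\infty))}\to0 .
\end{equation}
By \eqref{weak}, $\La_{\theta_n}v_n(s_n)\rightharpoonup0$ in $\dot H^\al$ for all sequences $s_n\ge0$ and $\theta_n\in\R$. By \eqref{radial}, the value on the unit sphere is a bounded linear functional on radial $\dot H^\al$ functions. Its value at $\La_\theta g$ is $|x|^\sigma g(x)$ with $|x|=e^\theta$. Hence
\[
\beta_n:=\sup_{t\ge0,\ x\ne0}|x|^\sigma|v_n(x,t)|\to0 .
\]
Hardy's inequality then gives
\[
\norm{v_n(t)}_{2^*}^{2^*}\le\beta_n^p\int|x|^{-2\al}|v_n(x,t)|^2dx\les\beta_n^p .
\]
With $b=(2^*)^2/2$, H\"older's inequality gives
\[
\norm{v_n}_S^m\le\norm{v_n}_{L^\infty_tL^{2^*}_x}^p\norm{v_n}_{L^{2^*}_tL^b_x}^{2^*}.
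\]
Since $\frac{2\al}{2^*}+\frac Nb=\frac N2-\al$, the last factor is bounded by Sobolev embedding and Lemma \ref{lem:str}. This proves \eqref{small}.

{\bf Step 3.} Suppose $T_+<\infty$. Choose $\eta>0$ with $\norm{U(t)u^*}_{S([0,\eta])}\le\delta(A)/2$. By \eqref{small}, $\norm{U(t)u(t_n)}_{S([0,\eta])}\le\delta(A)$ for large $n$. Theorem \ref{thm:local} extends $u$ to the time $t_n+\eta$, which exceeds $T_+$ for large $n$. This is a contradiction. So $T_+=\infty$ and $u^*=0$. Now \eqref{small} allows us to apply Theorem \ref{thm:local}(1) on $[t_n,\infty)$ for a large $n$, which completes the proof.
\end{proof}

\subsection{Decay of the potential energy}
It remains to verify \eqref{evac}. Our substitute for the localized virial estimate is a statement about functions of $x$ alone.

\begin{lem}[virial inequality]\label{lem:virial}
Let $0<A<A_\mu$. There is $c>0$ with the following property. For every $\e>0$ there is a finite real linear combination $B$ of the dilations $\La_\theta$, skew-adjoint on $L^2$, such that
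\[
\ip{E'(g)}{Bg}\ge c\norm g_{2^*}^2-\e\qquad\text{for all radial $g$ with }\hn g\le A .
\]
\end{lem}

Such a $B$ is bounded on both $L^2$ and $\dot H^\al$. We prove the lemma at the end of the section, after applying it.

\begin{thm}\label{thm:evac}
Assume \eqref{bound}. Then \eqref{evac} holds for some radial $u^*\in\dot H^\al$, with $u^*=0$ if $T_+=\infty$.
\end{thm}

\begin{proof}
By \eqref{ham} and \eqref{bound},
\begin{equation}\label{holder}
\norm{u(t)-u(s)}_2^2\le\hn{u(t)-u(s)}\norm{u(t)-u(s)}_{\dot H^{-\al}}\les|t-s| .
\end{equation}
Fix $\e>0$ and take $B$ from Lemma \ref{lem:virial}. Let $f$ be a radial function, to be chosen, with $\hn f\le A$ and $u_0-f\in L^2$. By \eqref{holder}, $w(t)=u(t)-f$ lies in $L^2\cap\dot H^\al$.

Let $L$ be either $B$ or multiplication by $i$. It is complex linear and skew-adjoint, so the form $\ip{ig_1}{Lg_2}$ is symmetric on $L^2$. Hence
\[
\ip{iw(t)}{Lw(t)}-\ip{iw(s)}{Lw(s)}=\ip{i(u(t)-u(s))}{L(w(t)+w(s))}.
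\]
Divide by $t-s$, and use \eqref{ham} and $Lw\in C_t\dot H^\al$. We obtain
\begin{equation}\label{identity}
\frac d{dt}\ip{iw}{Lw}=-2\ip{E'(u)}{Lw}.
\end{equation}
Since $|F(u)-F(w)|\les(|u|+|w|)^p|f|$, H\"older's inequality gives
\[
|\ip{E'(u)-E'(w)}g|\les\rho(g):=|\ip{D^\al f}{D^\al g}|+\norm{fg}_{2^*/2}.
\]
We use this to replace $E'(u)$ by $E'(w)$ in \eqref{identity}. For $L=i$ we have $\ip{E'(w)}{iw}=0$, and for $L=B$ we apply Lemma \ref{lem:virial}. Thus, whenever $\hn{w(t)}\le A$,
\begin{align}
\Big|\frac d{dt}\norm w_2^2\Big|&\le C\rho(iw),\label{mass}\\
c\norm w_{2^*}^2&\le\e-\frac12\frac d{dt}\ip{iw}{Bw}+C\rho(Bw).\label{vir}
\end{align}
Also $|\ip{iw}{Bw}|\le C_B\norm w_2^2$.

{\bf Case 1. $T_+<\infty$.}
By \eqref{holder}, $u(t)-u_0$ has a limit in $L^2$ as $t\to T_+$. Call it $u^*-u_0$. By \eqref{bound}, $u(t)\rightharpoonup u^*$ in $\dot H^\al$ and $\hn{u^*}\le A$. Take $f=u^*$, which does not depend on $\e$. Then $w(t)\to0$ in $L^2$ and $w(t)\rightharpoonup0$ in $\dot H^\al$. For $t$ near $T_+$,
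\[
\hn{w(t)}^2=\hn{u(t)}^2-\hn{u^*}^2+o(1)\le A^2 .
\]
If $g_n\rightharpoonup0$ in $\dot H^\al$, then $\rho(g_n)\to0$. Indeed, $g_n$ is bounded in $L^{2^*}$ and tends to $0$ in $L^{2^*/2}_{\rm loc}$ by Rellich's theorem, and $f$ can be approximated in $L^{2^*}$ by test functions. So $\rho(iw)$ and $\rho(Bw)$ tend to $0$ as $t\to T_+$.

Integrating \eqref{mass} over $[t,T_+)$ gives $\norm{w(t)}_2^2=o(T_+-t)$. Integrating \eqref{vir} then gives
\[
\frac c{T_+-t}\int_t^{T_+}\norm{w(s)}_{2^*}^2\,ds\le\e+o(1).
\]
Since $\e$ is arbitrary, \eqref{evac} follows.

{\bf Case 2. $T_+=\infty$.}
Let $0<\eta<A-\sup_{t\ge0}\hn{u(t)}$. Define $f$ by $\hat f=1_{|\xi|\le\nu}\,\hat u_0$, with $\nu>0$ so small that $\hn f\le\eta$. Then $u_0-f\in L^2$, $\hn{w(t)}\le A$ for all $t\ge0$, and $\rho(g)\les\eta\hn g$.

Integrating \eqref{mass} gives $\norm{w(t)}_2^2\le\norm{w(0)}_2^2+C\eta t$. Integrating \eqref{vir} then gives
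\[
\limsup_{t\to\infty}\frac ct\int_0^t\norm{w(s)}_{2^*}^2\,ds\le\e+C_B\eta ,
\]
where $C_B$ does not depend on $\eta$. Hence
\[
\liminf_{t\to\infty}\norm{u(t)}_{2^*}\le\Big(\frac{\e+C_B\eta}c\Big)^{1/2}+C\eta .
\]
Letting $\eta\to0$ and then $\e\to0$ proves \eqref{evac} with $u^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem:trap}, \eqref{bound} holds for some $A$. Theorems \ref{thm:evac} and \ref{thm:crit} give the conclusion for positive times. For negative times, apply them to the solution $\overline{u(x,-t)}$. Uniqueness and continuous dependence are contained in Theorem \ref{thm:local}.
\end{proof}

\begin{rem}
The energy condition in Theorem \ref{thm} was used only to obtain \eqref{bound}. The argument treats one solution at a time. Unlike the method of \cite{KM,GSWZ}, it does not also bound $\norm u_{S(\R)}$ by a function of the energy alone.
\end{rem}

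We finish by constructing $B$.

\begin{proof}[Proof of Lemma \ref{lem:virial}]
All error terms below are uniform over radial $g$ with $\hn g\le A$.

{\bf Step 1. Small dilations.}
Let $\Gamma(x)=\int|g(x)-g(y)|^2|x-y|^{-N-2\al}dy$, so that $\int\Gamma\les1$ by \eqref{diff}. Averaging the inequality
\[
|g(z)-g(x)|^2\le2|g(z)-g(y)|^2+2|g(x)-g(y)|^2
\]
over the ball $|y-x|\le|z-x|$ gives
\[
|g(z)-g(x)|^2\les|z-x|^{2\al}\big(\Gamma(z)+\Gamma(x)\big).
\]
Take $z=e^\theta x$ with $|\theta|\le1$. Then
\[
\frac{|\La_\theta g(x)-g(x)|^2}{|x|^{2\al}}\les|\theta|^{2\al}\big(\Gamma(e^\theta x)+\Gamma(x)\big)+\theta^2\frac{|g(x)|^2}{|x|^{2\al}} .
\]
By \eqref{radial}, $(|g|+|\La_\theta g|)^p\les|x|^{-2\al}$. Integrating and using Hardy's inequality, we get
\begin{equation}\label{modulus}
\norm{\La_\theta g-g}_{2^*}^{2^*}\le\int(|g|+|\La_\theta g|)^p|\La_\theta g-g|^2dx\les|\theta|^{2\al}.
\end{equation}
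For complex numbers $a,b$, Taylor's formula gives
\[
|b|^{2^*}-|a|^{2^*}=2^*\re\big(F(a)\overline{(b-a)}\big)+O\big((|a|+|b|)^p|b-a|^2\big).
\]
Take $a=g$ and $b=\La_\theta g$, and integrate. The left side has integral zero, so by \eqref{modulus},
\begin{equation}\label{taylor}
|\ip{F(g)}{\La_\theta g-g}|\les|\theta|^{2\al}.
\end{equation}

{\bf Step 2. Difference quotients.}
For $0<|\theta|\le1$ define
\[
B_\theta=\frac{e^{\al\theta}\La_\theta-e^{-\al\theta}\La_{-\theta}}{e^{\al\theta}-e^{-\al\theta}} .
\]
This is a difference quotient for the virial operator $\frac1\al(x\cdot\nabla+\frac N2)$. It is skew-adjoint on $L^2$, because $e^{\al\theta}\La_\theta$ is a unitary group there. Since $\La_\theta$ is a unitary group on $\dot H^\al$, the quantity $\ip{D^{2\al}g}{\La_\theta g}$ is even in $\theta$. From this, and from \eqref{taylor} at $\pm\theta$, we get
\begin{align}
\ip{D^{2\al}g}{B_\theta g}&=\ip{D^{2\al}g}{\La_\theta g},\label{kin}\\
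\ip{F(g)}{B_\theta g}&=\norm g_{2^*}^{2^*}+O(|\theta|^{2\al-1}).\label{pot}
\end{align}

{\bf Step 3. Averaging.}
The right side of \eqref{kin} has no sign, but its average over a set of differences is almost a square. For $n\ge2$ let $\theta_j=j/n^2$, $1\le j\le n$, and set
\[
B=\frac1{n^2}\sum_{j\ne k}B_{\theta_j-\theta_k},\qquad g_n=\frac1n\sum_{j=1}^n\La_{\theta_j}g .
\]
Expanding $\hn{g_n}^2$ and using \eqref{kin}, we find
\[
\ip{D^{2\al}g}{Bg}=\hn{g_n}^2-\frac1n\hn g^2 .
\]
By \eqref{sharp}, $\hn{g_n}^2\ge\norm W_{2^*}^p\norm{g_n}_{2^*}^2$. By \eqref{modulus}, $\norm{g_n-g}_{2^*}\les n^{-2\al/2^*}$. By \eqref{pot}, $\ip{F(g)}{Bg}=\norm g_{2^*}^{2^*}+O(n^{1-2\al})$. Since $2\al>1$, it follows that
\[
\ip{E'(g)}{Bg}\ge\big(\norm W_{2^*}^p+\mu\norm g_{2^*}^p\big)\norm g_{2^*}^2-o(1)\quad\text{as }n\to\infty,
\]
uniformly in $g$. If $\mu=1$, the factor in parentheses is at least $c=\norm W_{2^*}^p$. If $\mu=-1$, then by \eqref{sharp} it is at least $c=\big(1-(A/A_\mu)^p\big)\norm W_{2^*}^p>0$. Choosing $n$ large proves the lemma.
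\end{proof}

\end{document}
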